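\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[bottom=3.5cm, right=2.7cm, left=2.8cm, top=3.0cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Intermingled basins on the Riemann sphere]{Intermingled basins on the Riemann sphere:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fakhari, Homburg and van Strien extended the fiber maps of Kan's skew product to the Riemann sphere. They showed that, over a sufficiently expanding circle map, the resulting system is topologically mixing and has three attractors whose basins have full support. We give a short elementary proof of their theorem, by showing that the iterates of any open set eventually cover every compact set that avoids infinity. The proof needs no normal forms or invariant foliations, and it removes the non-resonance and parity conditions from the statement.
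\end{abstract}

\maketitle

\section{Introduction}

A map can have several attractors whose basins cannot be told apart at any finite resolution. The basins are said to be intermingled if each nonempty open set meets all of them in positive measure \cite{AYYK92}. Attractors are understood here in the measure theoretic sense of \cite{Mil85}, and are called metric attractors. The standard example, due to Kan \cite{Kan94}, is the map
\[
(u,x)\mapsto \Big(3u \bmod 1,\; x+\tfrac1{32}\cos(2\pi u)\,x(1-x)\Big)
\]
on $\T\times[0,1]$, where $\T=\R/\Z$. Its attractors are the two boundary circles.

Fakhari, Homburg and van Strien \cite{FHS26} let the second variable range over the Riemann sphere $\hat\C$. Given $\alpha\in\C$ and an integer $L\ge2$, put
\[
a(u):=\alpha\cos(2\pi u),\qquad f_u(z):=z+a(u)\,z(1-z),\qquad E(u):=Lu \bmod 1,
\]
and define $F$ on $\T\times\hat\C$ by
\begin{equation}\label{e:skew}
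F(u,z):=\big(E(u),f_u(z)\big).
\end{equation}
Then $F^n(u,z)=(E^n(u),f^n_u(z))$ with $f^n_u:=f_{E^{n-1}(u)}\circ\cdots\circ f_u$. There are now three invariant circles $\T\times\{p\}$, for $p=0,1,\infty$. The main theorem of \cite{FHS26} says that, for suitable $\alpha$ and large odd $L$, these circles are metric attractors with intermingled basins and $F$ is topologically mixing.

\begin{remark}\label{r:identity}
The identity
\begin{equation}\label{e:one}
1-f_u(z)=(1-z)\big(1-a(u)z\big)
\end{equation}
has two consequences. First, the coordinate change $z\mapsto1-z$ exchanges $0$ and $1$ and replaces $\alpha$ by $-\alpha$. Second, $f_u$ sends $1/a(u)$ to $1$, and this preimage tends to $\infty$ as $u\to1/4$. In particular $F$ is discontinuous at $(1/4,\infty)$. We will work in $\T\times\C$, where $F$ is smooth.
\end{remark}

The purpose of this paper is a short proof of that theorem, stated below as Theorem~\ref{t:main}. The proof in \cite{FHS26} establishes six inclusions between the supports of the three basins. It uses linearizing and B\"ottcher coordinates extended along strong unstable foliations, together with non-resonance conditions on the multipliers in two fixed fibers, and it distinguishes real from non-real $\alpha$. We replace all of this by one statement: a nonempty open set $\Omega\subset\T\times\C$ with $F(\Omega)\subset\Omega$ equals $\T\times\C$. There are three steps.
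\begin{itemize}
\item The set $\Omega$ contains a point $(0,z)$ with $|z|$ large. Otherwise the digits of $u$ can be chosen one at a time so that the fiber derivative grows exponentially, which contradicts Cauchy's estimate.
\item By Montel's theorem, an orbit starting near that point hits the curve $z=1/a(u)$. It then lands on $\T\times\{1\}$.
\item After possibly exchanging $z$ and $1-z$, this circle contains a repelling fixed point, from which $\Omega$ spreads over $\T\times\C$.
\end{itemize}
Real and non-real $\alpha$ are treated together. No non-resonance condition is needed, and $L$ may be even.

Several ingredients come from earlier work. The argument that the basins of $\T\times\{0\}$ and $\T\times\{1\}$ have positive measure is Kan's \cite[Lemma~2.2]{Kan94}, see also \cite{BM08}. Two ideas are taken from \cite{FHS26}: the use of the Borel--Cantelli lemma at infinity, and the return from infinity through the preimages that exist near $u=1/4$. Following a backward orbit to a fixed fiber is the device by which Bonifant and Milnor \cite[Section~4]{BM08} prove intermingledness on the cylinder. The slope bound in Lemma~\ref{l:help} is the usual invariant cone estimate, as in \cite[Chapter~11]{BDV05}. The choice of digits in that lemma adapts the classical way of prescribing the signs of the terms of a lacunary trigonometric series; for such series see \cite{Fat06,KWW63}.

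For real fibers, transitivity and mixing of maps of Kan's type are studied in \cite{BDV05,GS19,Xia23}. Further constructions of intermingled basins are given in \cite{FH24}, and normal family methods for random polynomial maps are developed in \cite{Sum11}. None of the results in these papers is used below.

\section{Kan's example with complex fibers}

As in \cite{FHS26}, we suppose that
\begin{equation}\label{e:alpha}
0<|\alpha|<1
\end{equation}
and that the fiber Lyapunov exponent along $\T\times\{0\}$ is negative:
\begin{equation}\label{e:lyap}
\int_\T\ln|1+a(u)|\,du<0.
\end{equation}
The substitution $u\mapsto u+1/2$ shows that the integral is the same for $\alpha$ and $-\alpha$. For real $\alpha$, condition \eqref{e:lyap} follows from \eqref{e:alpha} by Jensen's inequality.

For $p=0,1,\infty$, the basin of $\T\times\{p\}$ is
\[
W^s(p):=\big\{(u,z)\in\T\times\hat\C\;;\;f^n_u(z)\to p\text{ as }n\to\infty\big\},
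\]
and $B^s(p)$ denotes the support of the restriction of volume to $W^s(p)$. A closed set is a metric attractor if it contains the $\omega$-limit sets of a positive volume of points, and no smaller closed set does so for almost all of these points. The map $F$ is topologically mixing if, for nonempty open sets $U$ and $U'$, the set $F^n(U)$ meets $U'$ for all large $n$. We call $\Omega$ forward invariant if $F(\Omega)\subset\Omega$. Intervals of real numbers are regarded as subsets of $\T$. Note that the points $k/L^n$, which $E^n$ sends to $0$, are dense in $\T$.

Montel's theorem \cite[Theorem~3.7]{Mil06} states that holomorphic maps from a disc to $\hat\C$ that omit three fixed values form a normal family. We use the following immediate consequence.
\begin{itemize}
\item[(M)] Let $h_n:D\to\C$ be holomorphic functions on an open disc, all omitting the same two complex values, and let $z_*\in D$. If the sequence $h_n(z_*)$ is bounded, then so is $h_n'(z_*)$.
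\end{itemize}

We start with an estimate for large $z$. Put
\[
R:=12/|\alpha|.
\]

\begin{lemma}\label{l:far}
If $|a(u)z|\ge6$, then
\[
|f_u(z)|\ge4|z|\qquad\text{and}\qquad\left|\frac{zf_u'(z)}{f_u(z)}\right|\ge\frac32 .
\]
This applies in particular if $u\in[0,1/8]$ and $|z|\ge R$.
\end{lemma}

\begin{proof}
Write $f_u(z)=zq$ with $q=1+a(u)-a(u)z$. Since $|1+a(u)|\le2$, we have $|q|\ge4$, and $zf_u'(z)/f_u(z)=2-(1+a(u))/q$ has modulus at least $3/2$. On $[0,1/8]$ we have $|a(u)|\ge|\alpha|/2$.
\end{proof}

The next lemma provides the three attractors.

\begin{lemma}\label{l:basin}
For $p=0,1,\infty$, the set $W^s(p)$ has positive volume and $\T\times\{p\}$ is a metric attractor.
\end{lemma}

\begin{proof}
We show that, for almost every $u$, the basin contains a neighborhood of $p$ in the fiber over $u$. It then has positive volume by Fubini's theorem. Since almost every orbit of $E$ is dense, almost every point of $W^s(p)$ has the whole circle $\T\times\{p\}$ as its $\omega$-limit set, and the lemma follows.

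Let $p=0$. By \eqref{e:lyap} there is $r>0$ with $\int_\T\ln(|1+a(u)|+r)\,du<0$. By Birkhoff's ergodic theorem, for almost every $u$,
\[
P_n(u):=\prod_{j=0}^{n-1}\big(|1+a(L^ju)|+r\big)\to0 .
\]
For $|z|\le r$ we have $|f_u(z)|\le(|1+a(u)|+r)|z|$. So if $|z|\le r/\sup_{n\ge0}P_n(u)$, then by induction $|f^n_u(z)|\le P_n(u)|z|\le r$, and $f^n_u(z)\to0$. The case $p=1$ follows by Remark~\ref{r:identity}.

Let $p=\infty$. As $E$ preserves Lebesgue measure, the set of $u$ with $|a(L^nu)|<2^{-n}$ has measure $O(2^{-n})$. Moreover, $a(L^nu)=0$ for only finitely many $u\in\T$. By the Borel--Cantelli lemma, $c(u):=\inf_{n\ge0}2^n|a(L^nu)|$ is therefore positive for almost every $u$. If $|z|\ge6/c(u)$, then Lemma~\ref{l:far} gives $|f^n_u(z)|\ge4^n|z|$ by induction.
\end{proof}

We can now state the theorem. Items (1) and (2) are the conclusions of the main theorem of \cite{FHS26}. Both will be deduced from item (3).

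\begin{theorem}\label{t:main}
Let $\alpha$ satisfy \eqref{e:alpha} and \eqref{e:lyap}. There is a number $L_0$, depending only on $|\alpha|$, such that for every integer $L\ge L_0$ the map \eqref{e:skew} has the following properties.
\begin{enumerate}
\item The circles $\T\times\{p\}$, $p=0,1,\infty$, are metric attractors and $B^s(p)=\T\times\hat\C$. Their basins are thus intermingled.
\item $F$ is topologically mixing.
\item If $O\subset\T\times\hat\C$ is open and nonempty and $K\subset\T\times\C$ is compact, then $K\subset F^n(O)$ for all large $n$.
\end{enumerate}
\end{theorem}

We take for $L_0$ the constant of Lemma~\ref{l:help} below. By Remark~\ref{r:identity} we may assume from now on that $\re\alpha\le0$, so that
\begin{equation}\label{e:repel}
|f_0'(1)|=|1-\alpha|>1 .
\end{equation}
The theorem rests on the following lemma.

\begin{lemma}\label{l:open}
Let $L\ge L_0$. A nonempty forward invariant open set $\Omega\subset\T\times\C$ equals $\T\times\C$.
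\end{lemma}

\begin{proof}
\emph{Step 1: $\Omega$ contains $(0,1)$.}
By Lemma~\ref{l:help}, $\Omega$ contains a set $[0,\delta]\times D$, where $\delta>0$ and $D\subset\{|z|>R\}$ is an open disc. Fix $z_*\in D$, and let $n$ be so large that $L^{-n}/4\le\delta$. If $u\in[0,L^{-n}/4]$, then $L^ju\in[0,1/8]$ for $0\le j<n$. So Lemma~\ref{l:far} and the chain rule give
\begin{equation}\label{e:log}
|f^n_u(z)|\ge R\qquad\text{and}\qquad\left|\frac{z\,(f^n_u)'(z)}{f^n_u(z)}\right|\ge\Big(\frac32\Big)^n\qquad\text{for }z\in D .
\end{equation}
The continuous function $u\mapsto|a(L^nu)f^n_u(z_*)|$ is at least $12$ at $u=0$ and vanishes at $u=L^{-n}/4$. It therefore equals $1$ at some point $s_n$ in between. Define
\[
h_n(z):=a(L^ns_n)\,f^n_{s_n}(z),\qquad z\in D .
\]
We have $|h_n(z_*)|=1$. By \eqref{e:log}, $h_n$ omits $0$ and $|h_n'(z_*)|\ge(3/2)^n/|z_*|$. By (M), the functions $h_n$ cannot all omit $1$ as well. So $h_n(z)=1$ for some $n$ and some $z\in D$, and then $f^{n+1}_{s_n}(z)=1$ by \eqref{e:one}.

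Thus $\Omega$ meets $\T\times\{1\}$. Being open, it contains a point $(k/L^m,1)$, and hence also the image $(0,1)$ of this point under $F^m$.

\smallskip
\emph{Step 2: $\Omega$ contains $\{0\}\times\C$.}
The set $\Omega_0:=\{z\;;\;(0,z)\in\Omega\}$ is open, contains $1$, and is mapped into itself by $f_0$. Apply (M) to the iterates of $f_0$ on a disc in $\Omega_0$ around $1$. By \eqref{e:repel}, the complement $\C\setminus\Omega_0$ has at most one point. Such a point would be its own only preimage under the quadratic polynomial $f_0$, and so would be a fixed critical point. This is impossible, because the fixed points $0$ and $1$ have multipliers $1\pm\alpha\ne0$.

\smallskip
\emph{Step 3: $\Omega$ contains every point.}
Let $(v_0,\zeta_0)\in[0,1)\times\C$. Put $v_n=v_0/L^n$ and choose successively $\zeta_n$ with $f_{v_n}(\zeta_n)=\zeta_{n-1}$, so that $F^n(v_n,\zeta_n)=(v_0,\zeta_0)$. For $n\ge3$ we have $v_n\in[0,1/8]$, and Lemma~\ref{l:far} gives $|\zeta_n|\le\max\{R,|\zeta_{n-1}|\}$. The sequence $(v_n,\zeta_n)$ therefore accumulates at a point of $\{0\}\times\C$. By Step~2 one of its terms lies in $\Omega$, and hence so does $(v_0,\zeta_0)$.
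\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $\T\times\{\infty\}$ has empty interior, it suffices to consider open sets $O\subset\T\times\C$.

\smallskip
\emph{Proof of (3).}
The map $F$ is open on $\T\times\C$. Indeed, $E$ is a local homeomorphism and no $f_u$ is constant, so that by Rouch\'e's theorem a solution of $f_u(z)=\zeta$ persists under small changes of $(u,\zeta)$. Lemma~\ref{l:open} thus gives
\begin{equation}\label{e:union}
\bigcup_{n\ge0}F^n(O)=\T\times\C
\end{equation}
for every nonempty open $O\subset\T\times\C$. In particular, some $F^m(O)$ is a neighborhood of the fixed point $(0,1)$. The derivative of $F$ at this point is $(s,\zeta)\mapsto(Ls,(1-\alpha)\zeta)$, which is expanding by \eqref{e:repel}. So a small open ball $V\subset F^m(O)$ around $(0,1)$ satisfies $V\subset F(V)$. The open sets $F^n(V)$ increase, and they cover $\T\times\C$ by \eqref{e:union}. Hence $K\subset F^n(V)\subset F^{n+m}(O)$ for all large $n$.

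\smallskip
\emph{Proof of (2).}
Apply (3) with $O=U$ and with $K$ a single point of $U'\cap(\T\times\C)$.

\smallskip
\emph{Proof of (1).}
By Lemma~\ref{l:basin}, the circle $\T\times\{p\}$ is a metric attractor, and there is a compact set $K\subset\T\times\C$ such that $K\cap W^s(p)$ has positive volume. By (3), $K\subset F^n(O)$ for some $n$. Since $F^{-1}(W^s(p))=W^s(p)$, it follows that
\[
K\cap W^s(p)\subset F^n\big(O\cap W^s(p)\big).
\]
The smooth map $F^n$ of $\T\times\C$ takes null sets to null sets, so $O\cap W^s(p)$ has positive volume.
\end{proof}

It remains to prove the lemma that was used at the start of Step~1. The idea is that $f_u'(z)=1+a(u)w$ with $w=1-2z$, and that one of the two numbers $1\pm\alpha w$ has squared modulus at least $1+|\alpha w|^2$. For large $L$, the sign can be chosen afresh at each iterate, with little effect on the earlier part of the orbit.

\begin{lemma}\label{l:help}
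Put $M:=2\pi(R+2)^2$, $\kappa:=|\alpha|^4/400$ and $L_0:=32M/\kappa$. If $L\ge L_0$, then every nonempty forward invariant open set $\Omega\subset\T\times\C$ contains a point $(0,z)$ with $|z|>R$.
\end{lemma}

\begin{proof}
Suppose not. As the points $k/L^n$ are dense, $\Omega$ meets $\{0\}\times\C$. It therefore contains a set $I\times D$, with $I=[0,L^{-N}]$ for some $N\ge1$ and $D$ an open disc. Our assumption implies
\begin{equation}\label{e:grid}
|f^n_u(z)|\le R\qquad\text{whenever }(u,z)\in I\times D\text{ and }L^nu\in\Z .
\end{equation}

\smallskip
\emph{Step 1: all orbits from $I\times D$ are bounded.}
We claim that on $I\times D$, for all $n\ge0$,
\begin{equation}\label{e:slope}
|\partial_uf^n_u(z)|\le2ML^{n-1}\qquad\text{and}\qquad|f^n_u(z)|\le R+1 .
\end{equation}
The first inequality implies the second. Indeed, each $u\in I$ is within $L^{-n}$ of a point of $I\cap L^{-n}\Z$, so that \eqref{e:grid} gives $|f^n_u(z)|\le R+2M/L\le R+1$. The first inequality is trivial for $n=0$. Suppose that both hold for $n$. Since $M$ bounds $|\partial_uf_u(z)|$ and $|f_u'(z)|$ for $|z|\le R+1$, the chain rule gives
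\[
|\partial_uf^{n+1}_u(z)|\le ML^n+M\cdot2ML^{n-1}\le2ML^n .
\]
This proves the claim.

\smallskip
\emph{Step 2: choice of the digits.}
Fix $z\in D$ and write $w_n(u):=1-2f^n_u(z)$. Put $t_N=0$, and for $n\ge N$ choose
\[
t_{n+1}\in\big\{t_n,\;t_n+\tfrac12L^{-n}\big\}
\]
by the following rule. Inductively $2L^nt_n$ is an integer, so the two candidates give $a(L^nt_{n+1})$ the two values $\pm\alpha$. Take one for which
\begin{equation}\label{e:sign}
\re\big(a(L^nt_{n+1})\,w_n(t_n)\big)\ge0 .
\end{equation}
The $t_n$ increase to a limit $t$, with $0\le t-t_n\le L^{-n}$. In particular all these points lie in $I$.

Write $a_n:=a(L^nt)$ and $w_n:=w_n(t)$ for $n\ge N$. As $2L^nt_{n+1}$ is an integer,
\[
a_n=a(L^nt_{n+1})\cos\big(2\pi L^n(t-t_{n+1})\big).
\]
The cosine is at least $1/2$, because $0\le L^n(t-t_{n+1})\le1/L\le1/6$. Hence $|a_n|\ge|\alpha|/2$, and $\re(a_nw_n(t_n))\ge0$ by \eqref{e:sign}. By \eqref{e:slope} we have $|w_n-w_n(t_n)|\le4M/L$, so $\re(a_nw_n)\ge-4M/L$. With $\varepsilon:=8M/L\le\kappa/4$ we obtain
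\begin{equation}\label{e:factor}
|1+a_nw_n|^2\ge1-\varepsilon+|a_nw_n|^2 .
\end{equation}

\smallskip
\emph{Step 3: the fiber derivative is unbounded.}
In the coordinate $w=1-2z$ the fiber maps read $w_{n+1}=w_n-\frac12a_n(1-w_n^2)$. If $|w_n|<|\alpha|/10$, then
\[
|w_{n+1}|\ge\frac{|\alpha|}{4}\cdot\frac{99}{100}-\frac{|\alpha|}{10}>\frac{|\alpha|}{10}.
\]
So of any two consecutive numbers $|a_nw_n|^2$, at least one is $\kappa$ or more. By \eqref{e:factor},
\[
|1+a_nw_n|^2\,|1+a_{n+1}w_{n+1}|^2\ge(1-\varepsilon)(1-\varepsilon+\kappa)\ge1+\kappa-3\varepsilon\ge1+\kappa/4 .
\]
The derivative of $g_k:=f^{2k}_{E^N(t)}$ at the point $f^N_t(z)$ is $\prod_{n=N}^{N+2k-1}(1+a_nw_n)$, and it therefore tends to infinity with $k$. But by \eqref{e:slope} all $g_k$ are bounded by $R+1$ on the open set $f^N_t(D)$, which contains this point. This contradicts Cauchy's estimate.
\end{proof}

\section{Open problems}

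The size of $L$ matters only in Lemma~\ref{l:help}. All other arguments work for every $L\ge2$. The constant $L_0$ is less than $2\cdot10^7\,|\alpha|^{-6}$, and no attempt was made to optimize it. Like the theorem of \cite{FHS26}, Theorem~\ref{t:main} does not cover Kan's value $L=3$. A positive answer to the following question would extend it to all $L\ge2$.

\begin{question}
Does the conclusion of Lemma~\ref{l:help} hold for all $L\ge2$ and all $\alpha$ with $0<|\alpha|<1$?
\end{question}

It is also asked in \cite[Section~3]{FHS26} whether the three circles together form the likely limit set of $F$, and conjectures are made there on the Fatou and Julia sets of almost every fiber. Our argument follows specially chosen orbits of $E$ and does not settle these problems.

\begin{thebibliography}{AYYK92}

\bibitem[AYYK92]{AYYK92}
J.~C. Alexander, J.~A. Yorke, Z.~You, and I.~Kan, \emph{Riddled basins}, Internat. J. Bifur. Chaos Appl. Sci. Engrg. \textbf{2} (1992), 795--813.

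\bibitem[BDV05]{BDV05}
C.~Bonatti, L.~J. D\'iaz, and M.~Viana, \emph{Dynamics beyond uniform hyperbolicity}, Encyclopaedia of Mathematical Sciences, vol.~102, Springer, 2005.

\bibitem[BM08]{BM08}
A.~Bonifant and J.~Milnor, \emph{Schwarzian derivatives and cylinder maps}, Holomorphic dynamics and renormalization, Fields Inst. Commun., vol.~53, Amer. Math. Soc., 2008; arXiv:math/0610232.

\bibitem[Fat06]{Fat06}
P.~Fatou, \emph{S\'eries trigonom\'etriques et s\'eries de Taylor}, Acta Math. \textbf{30} (1906), 335--400.

\bibitem[FH24]{FH24}
A.~Fakhari and A.~J. Homburg, \emph{Thick attractors with intermingled basins}, arXiv:2408.00339, 2024.

\bibitem[FHS26]{FHS26}
A.~Fakhari, A.~J. Homburg, and S.~van Strien, \emph{Intermingled basins: Kan's example on the Riemann sphere}, arXiv:2606.04783, 2026.

\bibitem[GS19]{GS19}
S.~Gan and Y.~Shi, \emph{Robustly topological mixing of Kan's map on the annulus}, J. Differential Equations \textbf{266} (2019), 7173--7196.

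\bibitem[Kan94]{Kan94}
I.~Kan, \emph{Open sets of diffeomorphisms having two attractors, each with an everywhere dense basin}, Bull. Amer. Math. Soc. (N.S.) \textbf{31} (1994), 68--74.

\bibitem[KWW63]{KWW63}
J.-P. Kahane, M.~Weiss, and G.~Weiss, \emph{On lacunary power series}, Ark. Mat. \textbf{5} (1963), 1--26.

\bibitem[Mil85]{Mil85}
J.~Milnor, \emph{On the concept of attractor}, Comm. Math. Phys. \textbf{99} (1985), 177--195.

\bibitem[Mil06]{Mil06}
J.~Milnor, \emph{Dynamics in one complex variable}, third ed., Annals of Mathematics Studies, vol.~160, Princeton University Press, 2006.

\bibitem[Sum11]{Sum11}
H.~Sumi, \emph{Random complex dynamics and semigroups of holomorphic maps}, Proc. Lond. Math. Soc. (3) \textbf{102} (2011), 50--112.

\bibitem[Xia23]{Xia23}
M.~Xia, \emph{Topological transitivity of Kan-type partially hyperbolic diffeomorphisms}, arXiv:2303.08539, 2023.

\end{thebibliography}

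\end{document}
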